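\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bussproofs,titlesec}
\titleformat{\section}{\normalfont\scshape\large}{\S\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\scshape\normalsize}{\thesubsection.}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
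\newcommand{\NS}{\mathsf{N}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\fm}{\mathtt{fm}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\Inst}{\mathrm{Inst}}
\newcommand{\imp}{\supset}

\title{Nested Sequents for Quantified Modal Logics beyond Horn Conditions
via Branching Reachability Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a sound and cut-free complete nested sequent system for every
quantified modal logic (QML) with equality that is defined by universal
first-order conditions on worlds and domains. The conditions need not be Horn.
They may also assert the existence of objects, and of worlds that are attached
to given worlds as trees. This extends a theorem of Lyon and Orlandelli, which
covers generalized path conditions, seriality, and four domain conditions. No
structure is added to their sequents, so every sequent still abbreviates a
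formula. All conditions are handled by one branching reachability rule, which
is parameterized by a set of clauses in place of a grammar. We prove that the
structural rules are height-preserving admissible, that all rules are
height-preserving invertible, and that cut can be eliminated syntactically.
We also answer two questions of Lyon and Orlandelli: we axiomatize all of their
logics, and we obtain nested systems for models with non-constant outer domains.

\section{Introduction}

A central aim of structural proof theory is to pass uniformly from the semantic
definition of a logic to an analytic calculus for it. For modal logics,
\emph{labeled calculi} achieve this for all geometric frame conditions, with or
without quantifiers~\cite{NegPla11}. They do so by writing arbitrary graphs into
sequents, and a graph of formulae does not in general correspond to a modal
formula. \emph{Nested sequents}~\cite{Bul92,Kas94,Bru09,Pog09} admit only trees.
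Each nested sequent therefore abbreviates a formula, and each proof can be read
inside the logic. It is natural to ask which frame conditions can be treated
under this restriction.

For quantified modal logics (QMLs), the most general answer we know of is due to
Lyon and Orlandelli~\cite{LyoOrl26}, extending~\cite{LyoOrl23}. They prove
cut-free completeness and syntactic cut-elimination for any combination of
seriality, the path conditions $wR^nu\wedge wR^kv\to uRv$, and increasing,
decreasing, classical, or non-empty inner domains. Their \emph{reachability
rules} descend from propagation rules (see~\cite{GorPosTiu11}) and use a grammar
to recognize the edges that a tree forces to exist. The method is tied to Horn
conditions, under which a tree has a least closure. The same restriction
underlies the general theory of Lyon and Ostropolski-Nalewaja~\cite{LyoOst}.

Disjunctive conditions have mostly been treated in other formalisms. In the
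propositional case, display calculi handle primitive tense axioms~\cite{Kra96},
and Lahav's hypersequent calculi handle frame properties of a certain simple
form, over arbitrary, transitive, or symmetric frames~\cite{Lah13}. Among nested
systems, the closest work is Lyon's structural rule for linearity in
G\"odel--Dummett logics~\cite{Lyo23}. That paper proposes two families of
disjunctive conditions for future study.

The difficulty is easy to describe. Suppose that the conditions force $uRv$ or
$vRu$ for two siblings $u$ and $v$. A labeled calculus branches and records one
edge in each premise, whereas a nested sequent has no place to record either. We
show that no record is needed. Our rule branches, uses the chosen edge to
propagate one formula, and then forgets the edge. Later inferences may choose
differently. Nevertheless, a compactness argument shows that an exhaustive
failed proof search determines a frame on which all required propagations have
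been made. The general idea of delegating a background theory to a side
condition is familiar from theory resolution~\cite{Sti85}.

The contributions of the paper are the following.
\begin{itemize}
\item[(1)] We define a nested system $\NS(T)$ for every \emph{tree theory} $T$
and prove it sound and cut-free complete (Theorems~\ref{thm:sound}
and~\ref{thm:complete}). Tree theories cover all conditions of~\cite{LyoOrl26},
and all sentences $\forall\vec w\,\Phi$ in which $\Phi$ quantifies only over
objects. To our knowledge, nested systems for all universal frame classes are
new even for propositional modal logic.
\item[(2)] We prove syntactic cut-elimination uniformly for these systems
(Theorem~\ref{thm:cut}). The shift rule of~\cite{LyoOrl26} no longer suffices
for this. The new ingredient is a lemma that merges two proofs carried out under
different assumptions about the frame (Lemma~\ref{lem:merge}).
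\item[(3)] We obtain cut-free systems for sentences over models with
non-constant outer domains (Corollary~\ref{cor:outer}). Such systems are asked
for in~\cite[\S5]{LyoOrl26}, where it is suggested that a different rule for
$\forall$ is needed. We keep the standard rule.
\item[(4)] We extract Hilbert systems from the nested systems
(Theorem~\ref{thm:hilbert}). In particular, each logic of~\cite{LyoOrl26} is
axiomatized by the expected axioms, which is left open there.
\end{itemize}
Conditions whose new worlds are not attached as trees, such as convergence and
density, are not covered. Proposition~\ref{prop:limit} shows that some
restriction of this kind is unavoidable for rules like ours.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} defines the logics and the entailment relation used in
side conditions. Section~\ref{sec:systems} presents the nested systems, proves
them sound and complete, and treats non-constant outer domains.
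Section~\ref{sec:prop} contains the structural results, cut-elimination, and the
axiomatizations, and Section~\ref{sec:conc} lists open questions. The
Hilbert-style derivations are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and Semantics}

We use the language of~\cite{LyoOrl26}. There are denumerably many variables
$x,y,\ldots$, constants $a,b,\ldots$, and predicates of each arity $n\geq0$.
\emph{Terms} $t,s,r$ are variables or constants, and \emph{formulae} are given by
\[
\phi::=P(\vec t)\mid\neg P(\vec t)\mid t=s\mid t\neq s\mid\phi\vee\phi\mid
\phi\wedge\phi\mid\exists x\phi\mid\forall x\phi\mid\Diamond\phi\mid\Box\phi .
\]
The first four forms are \emph{literals}, and $P(\vec t)$ and $t=s$ are
\emph{positive}. We write $\neg\phi$ for the De Morgan dual of $\phi$, so that
$\neg\neg\phi$ is $\phi$. We abbreviate $\neg\phi\vee\psi$ by $\phi\imp\psi$, and
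$\exists x(x=t)$, with $x$ distinct from $t$, by $\E t$. The \emph{rank} of a
formula is its number of occurrences of $\vee,\wedge,\exists,\forall,\Diamond,\Box$.
Formulae are taken up to renaming of bound variables, and substitution
$\phi(t/x)$ avoids capture.

\begin{definition}[Model]
A \emph{frame} $\langle\W,\R,\U,\D\rangle$ consists of a non-empty set $\W$ of
worlds, a relation $\R\subseteq\W^2$, a non-empty \emph{outer domain} $\U$, and an
\emph{inner domain} $\D_w\subseteq\U$ for each world $w$. A \emph{model} $\M$ adds
an object $\I(a)\in\U$ for each constant $a$, and a relation
$\I_w(P)\subseteq\U^n$ for each world $w$ and $n$-ary predicate $P$.
\end{definition}

An \emph{assignment} $\sigma$ maps variables into $\U$. The relation
$\M,w,\sigma\Vdash\phi$ is defined as usual: $=$ is identity, quantifiers at $w$
range over $\D_w$, and modalities range over the $\R$-successors of $w$. Thus
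$\E t$ holds at $w$ iff the value of $t$ lies in $\D_w$. A formula is \emph{true
in $\M$} if it holds at all worlds under all assignments.\footnote{In
\cite{LyoOrl26}, the value of a constant need only be preserved along $\R$. This
gives the same logics, as one sees by passing to a generated submodel.}

\subsection{Quantified Modal Logics}

Frame conditions are written in a two-sorted first-order language. Its world
variables $w,u,v,z,\ldots$ are called \emph{names}, and its object terms are the
terms above. The \emph{basic atoms} are
\[
wRu,\qquad w\approx u,\qquad D(w,t),\qquad t\approx s,\qquad X(\vec w,\vec t),
\]
where $X$ ranges over a countable set of \emph{auxiliary predicates}. In a model,
$R$ denotes $\R$, the symbol $\approx$ denotes identity, and $D(w,t)$ says that
$t$ is in the inner domain of $w$.

\begin{definition}[Pattern]
A \emph{pattern} is a formula
\[
g(\vec w,\vec x)\;=\;\exists z_1\cdots\exists z_k\,\exists\vec y\;
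(v_1Rz_1\wedge\cdots\wedge v_kRz_k\wedge\beta)\qquad(k\geq0)
\]
such that $\vec w$ is non-empty, each $v_i$ is among $\vec w,z_1,\ldots,z_{i-1}$,
and $\beta$ is a possibly empty conjunction of formulae $D(v,s)$, $\neg D(v,s)$,
$s\approx r$, and $s\not\approx r$ in the variables $\vec w,\vec z,\vec x,\vec y$.
We use each pattern as a predicate symbol, interpreted by its defining formula,
and we call $g(\vec u,\vec t)$ a \emph{pattern atom}.
\end{definition}

\begin{definition}[Tree Theory]
A \emph{tree clause} is the universal closure of a formula
\[
A_1\wedge\cdots\wedge A_m\to B_1\vee\cdots\vee B_n\qquad(m,n\geq0)
\]
in which each $A_i$ is a basic atom and each $B_j$ is a basic atom or a pattern
atom. It is \emph{Horn} if $n\leq1$. A \emph{tree theory} $T$ is any set of tree
clauses. A \emph{$T$-model} is a model in which $T$ holds under some
interpretation of the auxiliary predicates. A formula is \emph{$T$-valid} if it
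is true in all $T$-models.
\end{definition}

Every universal sentence is equivalent to a finite tree theory, by conjunctive
normal form. In fact, quantification over objects need not be restricted.

\begin{proposition}
Let $\forall\vec w\,\Phi$ be a sentence in $R$, $D$, and $\approx$, without
constants, such that all quantifiers in $\Phi$ range over objects. Then it is
equivalent to a finite tree theory.
\end{proposition}

\begin{proof}
We may assume that $\vec w$ is non-empty. Once the truth values of the atoms
$w_iRw_j$ and $w_i\approx w_j$ are fixed, $\Phi$ is a sentence of monadic
first-order logic with equality in the predicates $D(w_i,\cdot)$. Every such
sentence is equivalent to a Boolean combination of statements of the form `at
least $k$ objects satisfy these predicates and none of the others'~\cite{Beh22}.
Write $\Phi$ in conjunctive normal form over these statements and the atoms
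$w_iRw_j$, $w_i\approx w_j$. An unnegated counting statement is a pattern. A
negated one is a universally quantified disjunction of basic atoms and negated
basic atoms. In each conjunct, move these quantifiers to the front, renaming
them apart, and move the negated atoms to the antecedent.
\end{proof}

\begin{example}\label{ex:conditions}
The conditions of~\cite{LyoOrl26} are the following Horn tree clauses. In the
second, the intermediate worlds of the two paths are universally quantified.
\[
\begin{array}{ll@{\qquad}ll}
\mathbf{D}&\exists z\,wRz&\mathbf{G}(n,k)&wR^nu\wedge wR^kv\to uRv\\
\mathbf{NE}&\exists y\,D(w,y)&\mathbf{ID}&wRu\wedge D(w,x)\to D(u,x)\\
\mathbf{CD}&D(w,x)&\mathbf{DD}&wRu\wedge D(u,x)\to D(w,x)
\end{array}
\]
Here are some further tree clauses.
\[
\begin{array}{ll}
\text{connectedness}&wRu\wedge wRv\to uRv\vee vRu\\
\text{width at most }n&\bigwedge_{i=0}^{n}wRu_i\to\bigvee_{i\neq j}u_iRu_j\\
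\text{at most $n$ successors}&\bigwedge_{i=0}^{n}wRu_i\to\bigvee_{i\neq j}u_i\approx u_j\\
\text{comparable domains}&wRu\wedge D(w,x)\wedge D(u,y)\to D(u,x)\vee D(w,y)\\
\text{each step creates an object}&wRu\to\exists y\,(D(u,y)\wedge\neg D(w,y))\\
\text{each object may perish}&D(w,x)\to\exists z\,(wRz\wedge\neg D(z,x))
\end{array}
\]
The larger class of conditions yields new logics. For instance, the logic of
connected preorders, a quantified $\mathsf{S4.3}$, is not among those
of~\cite{LyoOrl26}. Otherwise the two-element reflexive chain would validate the
axioms of the defining path conditions, and so would satisfy these conditions.
Being Horn, they would also hold in the square of the chain. But the square,
with classical domains, refutes $\Box(\Box p\imp q)\vee\Box(\Box q\imp p)$.
\end{example}

\subsection{Clausal Preliminaries}

Fix a tree theory $T$. The \emph{equality clauses} are $e\approx e$ and
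\[
e\approx e'\wedge A(\ldots,e,\ldots)\to A(\ldots,e',\ldots),
\]
for both sorts and each argument position, where $A$ is $R$, $D$, $\approx$, or
an auxiliary predicate of $T$. Let $\Inst(T)$ be the set of all instances of these
clauses and of the clauses of $T$, obtained by substituting names and terms for
the universally quantified variables.

A \emph{valuation} assigns truth values to basic atoms and pattern atoms, treating
them as propositional variables. Let $\alpha$ be a Boolean combination of atoms and
let $\Delta$ be a set of such combinations. We write $\Delta\models_T\alpha$ if
every valuation that satisfies $\Inst(T)\cup\Delta$ satisfies $\alpha$. This is a
purely propositional notion, which never unfolds a pattern.

\begin{lemma}\label{lem:ent}
Suppose that $\Delta\models_T\alpha$.
\begin{itemize}
\item[(1)] If $f$ maps names to names and terms to terms, and fixes the constants
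of $T$, then $f(\Delta)\models_Tf(\alpha)$.
\item[(2)] Let $N$ and $S$ be non-empty sets of names and of terms that contain
those of $\Delta$ and $\alpha$, and let $S$ contain the constants of $T$. Then
$\alpha$ follows propositionally from $\Delta$ and the members of $\Inst(T)$ that
use only $N$ and $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Propositional consequence is preserved when atoms are substituted for atoms. So
$f(\alpha)$ follows from $f(\Delta)$ and $f(\Inst(T))\subseteq\Inst(T)$, which
proves (1). For (2), take for $f$ a map onto $N\cup S$ that fixes $N\cup S$
pointwise.
\end{proof}

For a fixed finite $T$ and finite $\Delta$, part (2) leaves polynomially many
instances to consider. Hence $\models_T$ is decidable in coNP. It is decidable in
polynomial time if $T$ is Horn, $\Delta$ is a set of atoms, and $\alpha$ is a
disjunction of atoms.

\section{Nested Sequent Systems}\label{sec:systems}

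A \emph{nested sequent} is an expression
$\G=\vec t,\vec\phi,[\G_1],\ldots,[\G_n]$, where $n\geq0$, $\vec t$ is a finite set
of terms (the \emph{signature}), $\vec\phi$ is a finite set of formulae, and the
$\G_i$ are nested sequents. We view $\G$ as a finite tree whose nodes, the
\emph{components}, carry distinct names. The terms and formulae in a component are
its \emph{items}. These are the sequents of~\cite{LyoOrl26}, with sets in place of
multisets, and they have the same formula interpretation:
\[
\fm(\G):=\bigvee_{t\in\vec t}\neg\E t\;\vee\bigvee_{\phi\in\vec\phi}\phi\;\vee\;
\bigvee_{i=1}^n\Box\,\fm(\G_i).
\]
We write $\G\{\Gamma\}_w$ for the result of adding $\Gamma$ to the component $w$ of
$\G$. In particular, $\G\{[\phi]\}_w$ has a new child of $w$ that contains $\phi$.

\begin{definition}[Refutation]
Let $\M$ be a model, let $\sigma$ be an assignment, and let $\iota$ map names to
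worlds. The triple $(\M,\sigma,\iota)$ \emph{refutes} $\G$ if
\begin{itemize}
\item[(1)] $\iota(w)\R\iota(u)$ whenever $u$ is a child of $w$;
\item[(2)] the value of each term in the signature of $w$ lies in $\D_{\iota(w)}$;
\item[(3)] $\M,\iota(w),\sigma\nVdash\phi$ for each formula $\phi$ in $w$.
\end{itemize}
The sequent $\G$ is \emph{$T$-valid} if it has no refutation in a $T$-model.
\end{definition}

By induction on the tree, $\fm(\G)$ fails at a world under $\sigma$ iff some
$\iota$ that sends the root to that world gives a refutation of $\G$. So $\G$ is
$T$-valid iff $\fm(\G)$ is.

\begin{definition}[Diagram]
The \emph{diagram} $\delta(\G)$ consists of the atoms $wRu$ for $u$ a child of $w$,
$D(w,t)$ for $t$ in the signature of $w$, and $t\approx s$ for each formula
$t\neq s$ that is an item of some component.
\end{definition}

Our reachability rule is assembled from \emph{moves}. A move adds material to a
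sequent, and its \emph{guard} is the atom that would justify the addition.

\begin{definition}[Move]\label{def:move}
There are six kinds of moves.
\begin{center}
\begin{tabular}{llll}
&Requirement&Guard&Addition\\\hline
(M1)&$\Diamond\phi$ is in $w$&$wRu$&$\phi$ to $u$\\
(M2)&$\neg P(\vec t)$ is in $w$&$w\approx u$&$\neg P(\vec t)$ to $u$\\
(M3)&$\neg P(\vec r,t,\vec r\,')$ is in $w$&$t\approx s$&$\neg P(\vec r,s,\vec r\,')$ to $w$\\
(M4)&none&$t\approx s$&$t\neq s$ to $w$\\
(M5)&none&$D(w,t)$&$t$ to $w$\\
(M6)&the pattern $g$ occurs in $T$&$g(\vec w,\vec t)$&a copy of $g(\vec w,\vec t)$
\end{tabular}
\end{center}
To add a copy of $g(\vec w,\vec t)$, write it out as
$\exists\vec z\,\exists\vec y\,(\bigwedge_iv_iRz_i\wedge\beta)$, where the
\emph{fresh symbols} $\vec z,\vec y$ are pairwise distinct and occur neither in the
sequent nor in $\vec t$. For $i=1,\ldots,k$, attach an empty component $z_i$ as a
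child of $v_i$. Then treat each conjunct of $\beta$ as follows, where $w_1$ is the
first name in $\vec w$:
\begin{center}
\begin{tabular}{l@{\qquad}l}
for $D(v,s)$, add $s$ to $v$;&for $s\approx r$, add $s\neq r$ to $w_1$;\\
for $\neg D(v,s)$, add $\E s$ to $v$;&for $s\not\approx r$, add $s=r$ to $w_1$.
\end{tabular}
\end{center}
A move $m$ is \emph{available} in $\G$ if its names $w,u,\vec w$, which need not be
distinct, are components of $\G$ and its requirement is met. We then write $\G+m$
for the result, with any choice of fresh symbols. The guard of $m$ is denoted by
$\gamma(m)$.
\end{definition}

Move (M6) is designed so that the following holds.
\begin{itemize}
\item[$(\ast)$] A triple $(\M,\sigma,\iota)$ meets the refutation conditions for
the edges and items of a copy of $g(\vec w,\vec t)$ iff it satisfies
$\bigwedge_iv_iRz_i\wedge\beta$.
\end{itemize}

\begin{figure}[t]
\begin{center}
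\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cll}
Rule&Principal items in $w$&Premises\\\hline
$\ax$&$L,\ \neg L$ with $L$ a literal&none\\
$\vee$&$\phi\vee\psi$&$\G\{\phi,\psi\}_w$\\
$\wedge$&$\phi\wedge\psi$&$\G\{\phi\}_w$ and $\G\{\psi\}_w$\\
$\exists$&$t,\ \exists x\phi$&$\G\{\phi(t/x)\}_w$\\
$\forall$&$\forall x\phi$&$\G\{y,\phi(y/x)\}_w$ with $y$ fresh\\
$\Box$&$\Box\phi$&$\G\{[\phi]\}_w$ with a fresh name for the child
\end{tabular}
\end{center}
\[
\frac{\G+m_1\qquad\cdots\qquad\G+m_n}{\G}\;\br
\]
\textbf{Side Condition:} $n\geq0$, the moves $m_i$ are available in $\G$, and
\[
\delta(\G)\models_T\gamma(m_1)\vee\cdots\vee\gamma(m_n).
\]
\caption{The system $\NS(T)$. The conclusion of every rule is $\G$.}
\label{fig:rules}
\end{figure}

\begin{definition}[Nested Sequent Systems]
The system $\NS(T)$ consists of the rules in Figure~\ref{fig:rules}. We call $\br$
the \emph{branching reachability rule} and the other rules \emph{logical}. A
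\emph{proof} is a finite tree of inferences with no open premises. Its
\emph{height} is the greatest number of inferences on a branch.
\end{definition}

The rules are cumulative: each premise extends the conclusion. The entailment in
the side condition depends only on the diagram and the guards. Up to replacement
of terms, every formula in a proof is a subformula of a formula in the
end-sequent, an equality literal, or $\E t$.

\begin{remark}
If $T$ is Horn, then $\Inst(T)\cup\delta(\G)$ is either unsatisfiable or has a
least satisfying valuation. So instances of $\br$ with at most one premise suffice.
For path conditions, $\delta(\G)\models_TwRu$ says that $(w,u)$ belongs to the
closure of the tree under these conditions, and (M1) becomes the $\Diamond$ rule
of~\cite{LyoOrl26}. Their identity, signature, and seriality rules correspond in
the same way to (M3)--(M6).
\end{remark}

\begin{example}
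Let $T$ contain connectedness. The following is a proof of
$\Box(\Box p\imp q)\vee\Box(\Box q\imp p)$, in which we omit principal formulae of
logical rules once they have been used. The two guards are $uRv$ and $vRu$.
\begin{center}
\AxiomC{}\RightLabel{$\ax$}
\UnaryInfC{$[\Diamond\neg p,q]_u,[\Diamond\neg q,p,\neg p]_v$}
\AxiomC{}\RightLabel{$\ax$}
\UnaryInfC{$[\Diamond\neg p,q,\neg q]_u,[\Diamond\neg q,p]_v$}
\RightLabel{$\br$}
\BinaryInfC{$[\Diamond\neg p,q]_u,[\Diamond\neg q,p]_v$}
\doubleLine\RightLabel{$\vee,\Box$}
\UnaryInfC{$\Box(\Diamond\neg p\vee q)\vee\Box(\Diamond\neg q\vee p)$}
\DisplayProof
\end{center}
A side condition may combine several clauses. If $T$ also contains transitivity and
$u_1,u_2,u_3$ are siblings, then
$\delta(\G)\models_Tu_1Ru_2\vee u_2Ru_3\vee u_3Ru_1$. Such consequences compensate
for the edges that the sequent does not store.
\end{example}

\subsection{Soundness and Completeness}

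\begin{theorem}[Soundness]\label{thm:sound}
If $\G$ is provable in $\NS(T)$, then $\G$ is $T$-valid.
\end{theorem}

\begin{proof}
Let $(\M,\sigma,\iota)$ refute the conclusion $\G$ of an inference, where $\M$ is a
$T$-model. We show that some premise has a refutation in $\M$. The rule cannot be
$\ax$. For $\vee$, $\wedge$, and $\exists$, the same triple refutes a premise. For
$\forall$, send $y$ to an object of $\D_{\iota(w)}$ that falsifies $\phi$. For
$\Box$, send the fresh name to a successor of $\iota(w)$ at which $\phi$ fails.

For $\br$, interpret the auxiliary predicates so that $T$ holds, and evaluate all
atoms under $\sigma$ and $\iota$. This valuation satisfies $\Inst(T)$ and
$\delta(\G)$, so some guard $\gamma(m_i)$ is true. If $m_i$ is of kind (M1), then
$\Diamond\phi$ fails at $\iota(w)$ and $\iota(w)\R\iota(u)$, so $\phi$ fails at
$\iota(u)$. For (M2)--(M5), the guard likewise says that the new item meets the
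refutation conditions. For (M6), send the fresh symbols to witnesses of the pattern
and apply $(\ast)$.
\end{proof}

The completeness proof starts with the usual saturation of an unprovable sequent.
It departs from~\cite{LyoOrl26} in how the frame is obtained. We cannot take the
least closure of the saturated tree, since there may be none. We select a frame by
compactness after the saturation has been completed.

\begin{theorem}[Completeness]\label{thm:complete}
If $\G$ is $T$-valid, then $\G$ is provable in $\NS(T)$.
\end{theorem}

\begin{proof}
Suppose that $\G_0:=\G$ is unprovable.

\emph{Saturation.} An \emph{instruction} is either a logical rule together with a
name and principal items, or a finite list of moves. Fresh symbols are not part of
an instruction. Fix a sequence in which each of the countably many instructions
occurs infinitely often. Let $\G_i$ be unprovable. If the $i$th instruction
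describes a correct inference with conclusion $\G_i$, then that inference has an
unprovable premise, which we take as $\G_{i+1}$. Otherwise let $\G_{i+1}:=\G_i$.
Let $\G_\omega$ be the union of this increasing chain. It is a possibly infinite
tree of sets of items, and $\delta(\G_\omega)=\bigcup_i\delta(\G_i)$.

An instruction that is applicable to $\G_i$ is applicable to all later sequents, so
it is eventually applied. No component of $\G_\omega$ contains a literal and its
negation, since otherwise some $\G_i$ would be provable by $\ax$.

\emph{Choice of a valuation.} Call a move that is available in $\G_\omega$
\emph{realized} if $\G_\omega$ contains its addition, for some choice of names and
variables in place of the fresh symbols. We claim that
\[
\Inst(T)\;\cup\;\delta(\G_\omega)\;\cup\;
\{\neg\gamma(m)\mid m\text{ is available in $\G_\omega$ and not realized}\}
\]
is propositionally satisfiable. If not, compactness gives unrealized moves
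$m_1,\ldots,m_n$ and an index $i$ such that these moves are available in $\G_i$ and
$\delta(\G_i)\models_T\gamma(m_1)\vee\cdots\vee\gamma(m_n)$. If $n=0$, then $\G_i$
is provable by $\br$. If $n>0$, then the instruction $m_1,\ldots,m_n$ is applied at
some stage $j\geq i$, so $\G_{j+1}=\G_j+m_k$ for some $k$, and $m_k$ is realized.
Both cases are contradictory. Hence there is a valuation $\nu$ that satisfies
$\Inst(T)\cup\delta(\G_\omega)$ and has the following property.
\begin{itemize}
\item[$(\dagger)$] Every move that is available in $\G_\omega$ and whose guard is
true under $\nu$ is realized.
\end{itemize}

\emph{The model.} By the equality clauses, the $\approx$-atoms true under $\nu$
define equivalence relations on the names of $\G_\omega$ and on the set of all
terms. The value of a basic atom in the vocabulary of $\Inst(T)$ depends only on
the classes of its arguments. Let $\W$ and $\U$ be the two sets of classes, and put
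\begin{align*}
[w]\R[u]&\iff wRu\text{ is true under }\nu,\\
[t]\in\D_{[w]}&\iff D(w,t)\text{ is true under }\nu,\\
([t_1],\ldots,[t_n])\in\I_{[w]}(P)&\iff
\neg P(t_1,\ldots,t_n)\text{ is in the component $w$ of }\G_\omega .
\end{align*}
The last line does not depend on the representatives, by $(\dagger)$ for (M2) and
(M3). Let $\I(a):=[a]$, $\sigma(x):=[x]$, and $\iota(w):=[w]$, with $\iota$
arbitrary on names outside $\G_\omega$. This defines a model $\M$ in which each term
$t$ has the value $[t]$.

\emph{The triple $(\M,\sigma,\iota)$ refutes $\G_\omega$.} The conditions on edges
and signatures hold because $\nu$ satisfies $\delta(\G_\omega)$. We show by induction
on rank that each formula in a component $w$ fails at $[w]$ under $\sigma$.
\begin{itemize}
\item $\neg P(\vec t)$ fails by the definition of $\I$. If $P(\vec t)$ is in $w$,
then $\neg P(\vec t)$ is not, so $P(\vec t)$ fails.
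\item If $t\neq s$ is in $w$, then $t\approx s$ is in the diagram, so $[t]=[s]$. If
$t=s$ is in $w$, then $t\neq s$ is not, so $[t]\neq[s]$ by $(\dagger)$ for (M4).
\item For $\vee$, $\wedge$, $\forall$, and $\Box$, the corresponding instruction has
been applied, and the induction hypothesis applies to the formulae it added. The
variable added by $\forall$ has its value in $\D_{[w]}$, and the child added by
$\Box$ is mapped to a successor of $[w]$.
\item Let $\exists x\psi$ be in $w$ and $[t]\in\D_{[w]}$. By $(\dagger)$ for (M5),
$t$ is in the signature of $w$. Hence the rule $\exists$ has added $\psi(t/x)$ to
$w$, and this formula fails at $[w]$.
\item Let $\Diamond\psi$ be in $w$ and $[w]\R[u]$. By $(\dagger)$ for (M1), $\psi$ is
in $u$, and so it fails at $[u]$.
\end{itemize}

\emph{$\M$ is a $T$-model.} Interpret the auxiliary predicates of $T$ according to
$\nu$. Every world is the class of a name of $\G_\omega$ and every object is the class
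of a term, so it suffices to check the instances of $T$ over these names and terms.
Suppose that the antecedent of such an instance holds in $\M$. It consists of basic
atoms, so it is true under $\nu$. Hence some atom $B$ of the consequent is true under
$\nu$. If $B$ is basic, then it holds in $\M$. If $B$ is a pattern atom, then
$\G_\omega$ contains a copy of $B$, by $(\dagger)$ for (M6). Since $(\M,\sigma,\iota)$
refutes $\G_\omega$, it follows from $(\ast)$ that $B$ holds in $\M$.

Thus $\G$ has a refutation in a $T$-model.
\end{proof}

\subsection{Non-Constant Outer Domains}

In Corsi's semantics~\cite{Cor02}, each world has its own outer domain. Accordingly,
an \emph{expanding model} is a model together with sets $\U_w$, whose union is $\U$,
such that
\[
\D_w\subseteq\U_w,\qquad\I(a)\in\U_w,\qquad\I_w(P)\subseteq\U_w^n,\qquad
w\R u\Rightarrow\U_w\subseteq\U_u .
\]
Formulae are evaluated at $w$ under assignments into $\U_w$. Conditions on expanding
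models may use a predicate $O(w,x)$, read as $x\in\U_w$. For example,
$O(w,x)\to D(w,x)$ defines the familiar models with classical quantification and
growing domains, in which the Barcan formula can fail. Given $T$, let $T^O$ be the
tree theory that treats $O$ as auxiliary and extends $T$ by
\[
D(w,x)\to O(w,x),\qquad wRu\wedge O(w,x)\to O(u,x),\qquad
O(w,a)\ \text{ for each constant }a .
\]

\begin{corollary}\label{cor:outer}
Suppose that each bound object variable $y$ of a pattern of $T$ occurs in a conjunct
$D(v,y)$, as is the case throughout Example~\ref{ex:conditions}. Then a sentence is
true in all expanding models of $T$ iff it is provable in $\NS(T^O)$.
\end{corollary}

\begin{proof}
Every expanding model of $T$ is a $T^O$-model. Conversely, take a $T^O$-model and let
$\U_w$ be the set of objects related to $w$ by $O$. Restrict the outer domain to
$\bigcup_w\U_w$, and restrict each $\I_w(P)$ to $\U_w$. The values of constants and
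all inner domains are retained, and hence so are the witnesses of patterns. We thus
obtain an expanding model of $T$. By induction on $\phi$, the restriction does not
change the truth value of $\phi$ at $w$ when its free variables take values in $\U_w$.
So the two classes validate the same sentences, and Theorems~\ref{thm:sound}
and~\ref{thm:complete} apply.
\end{proof}

The reason that the standard $\forall$ rule does no harm is that $T^O$ places only
the constants in every outer domain. An eigenvariable introduced at $u$ is not
assumed to belong to the outer domain of the parent of $u$.

\section{Proof-Theoretic Properties}\label{sec:prop}

The results in the next two subsections are proved by transforming proofs and do
not use Theorem~\ref{thm:complete}. They require proofs under a temporary assumption
about the frame.

\begin{definition}[Proof under a Hypothesis]
A \emph{hypothesis} $\eta$ is a Boolean combination of atoms. A \emph{proof under
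$\eta$} is defined like a proof in $\NS(T)$, with two changes. The side condition of
$\br$ at a sequent $\K$ is $\delta(\K),\eta\models_T\bigvee_i\gamma(m_i)$, and fresh
names and variables must not occur in $\eta$. We write $\eta\vdash_h\G$ if $\G$ has
such a proof of height at most $h$, and $\eta\vdash\G$ if it has one of any height.
\end{definition}

The proofs under $\top$ are exactly the proofs in $\NS(T)$. A rule is
\emph{height-preserving admissible} (hp-admissible) if a proof of its premise yields
a proof of its conclusion of no greater height. It is \emph{hp-invertible} if a
proof of its conclusion yields such a proof of each premise.

\subsection{Admissibility and Invertibility Properties}

Let $f$ map names to names and variables to terms. We let $f$ fix constants and act
on formulae by simultaneous substitution. We call $f$ a \emph{homomorphism} from
$(\eta,\G)$ to $(\eta',\G')$ if
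\begin{itemize}
\item[(H1)] for each component $w$ of $\G$, $f(w)$ is a component of $\G'$ that
contains the images of all items of $w$;
\item[(H2)] $\delta(\G'),\eta'\models_Tf(\alpha)$ for each
$\alpha\in\delta(\G)\cup\{\eta\}$.
\end{itemize}
Given (H1), condition (H2) needs to be checked only for $\eta$ and for the edges of
$\G$.

\begin{lemma}[Homomorphism]\label{lem:hom}
If $\eta\vdash_h\G$ and there is a homomorphism $f$ from $(\eta,\G)$ to
$(\eta',\G')$, then $\eta'\vdash_h\G'$.
\end{lemma}

\begin{proof}
By induction on $h$. Consider the last inference. If it is logical, then by (H1) the
same rule applies to $\G'$, with the images of the principal items. Suppose that it
is $\br$ with moves $m_i$. Applying $f$ to the names, terms, and formula of $m_i$
gives a move $f(m_i)$ of the same kind. It is available in $\G'$ by (H1), and its
guard is $f(\gamma(m_i))$. Lemma~\ref{lem:ent}(1) and (H2) give
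$\delta(\G'),\eta'\models_T\bigvee_i\gamma(f(m_i))$, so $\br$ applies to $\G'$ with
these moves. In either case, choose fresh symbols for the new inference that avoid
$\G'$, $\eta'$, and the new guards.

Let $\K$ be a premise of the old inference, and let $\K'$ be the corresponding
premise of the new one. Redefine $f$ so that it sends the fresh symbols of $\K$ to
those of $\K'$. This does not change $f$ on $\G$, on $\eta$, or on the guard of the
move that produced $\K$. The modified map sends the added edges and items of $\K$ to
edges and items of $\K'$. Since $\delta(\G')\subseteq\delta(\K')$, it is a
homomorphism from $(\eta,\K)$ to $(\eta',\K')$. The induction hypothesis gives
$\eta'\vdash_{h-1}\K'$, and the new inference gives $\eta'\vdash_h\G'$.
\end{proof}

With $f$ the identity, the lemma allows us to add items and components to a sequent
and to strengthen the hypothesis. We refer to both operations as \emph{weakening}.
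The lemma also allows us to rename the fresh symbols of an inference.

\begin{corollary}
The following are hp-admissible in $\NS(T)$: substitution; weakening by formulae,
terms, or nestings; necessitation, from $\G$ to $[\G]$; external contraction, which
merges two sibling components; and shift, from $\G\{[\K]\}_w$ to $\G\{\K\}_u$,
provided that $\delta(\G)\models_TwRu$. Every rule of $\NS(T)$ is hp-invertible.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:hom}. For substitution, $f$ is the substitution itself. For
weakening and necessitation, it is the identity. For external contraction it
identifies the two siblings, and for shift it sends the root of $\K$ to $u$.
Invertibility is a case of weakening.
\end{proof}

Contraction of formulae and terms is built into the use of sets. The next lemma
shows that a case distinction about the frame, made once at the root of a proof,
can be distributed over the individual applications of $\br$.

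\begin{lemma}[Merging]\label{lem:merge}
If $\eta_1\vdash_{h_1}\G$ and $\eta_2\vdash_{h_2}\G$, then
$\eta_1\vee\eta_2\vdash_{h_1+h_2}\G$.
\end{lemma}

\begin{proof}
By induction on $h_1+h_2$. Rename the fresh symbols of the two last inferences so
that they avoid both hypotheses. Let $\K$ be a premise of the last inference of the
first proof. Then $\eta_1\vdash_{h_1-1}\K$. Since $\K$ extends $\G$, weakening gives
$\eta_2\vdash_{h_2}\K$. By the induction hypothesis,
\[
\eta_1\vee\eta_2\vdash_{h_1+h_2-1}\K .
\]
By symmetry, the same holds for each premise of the last inference of the second
proof.

If one of the two last inferences is logical, then it is also correct under
$\eta_1\vee\eta_2$, and we apply it. Otherwise both are instances of $\br$, say with
moves $m_1,\ldots,m_n$ and $m'_1,\ldots,m'_k$. Their side conditions together give
\[
\delta(\G),\eta_1\vee\eta_2\models_T
\bigvee_{i=1}^n\gamma(m_i)\vee\bigvee_{j=1}^k\gamma(m'_j).
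\]
So we may apply $\br$ with all $n+k$ moves.
\end{proof}

\begin{lemma}[Case Distinction]\label{lem:cases}
If $\delta(\G),\eta\models_TA_1\vee\cdots\vee A_n$ and $\eta\wedge A_i\vdash\G$ for
each $i$, then $\eta\vdash\G$.
\end{lemma}

\begin{proof}
If $n=0$, apply $\br$ with no premises. Otherwise, repeated use of
Lemma~\ref{lem:merge} gives $\theta\vdash\G$ for $\theta:=\bigvee_i(\eta\wedge A_i)$.
Since $\delta(\G),\eta\models_T\theta$, the identity is a homomorphism from
$(\theta,\G)$ to $(\eta,\G)$, and Lemma~\ref{lem:hom} applies.
\end{proof}

\subsection{Syntactic Cut-Elimination}

In~\cite{LyoOrl26}, a principal cut on $\Box\psi$ at $w$ is reduced by shifting the
nesting $[\psi]$ to the component $u$ that received $\neg\psi$. In our systems
$\neg\psi$ may be sent to a different component in each premise of $\br$, and none of
the edges involved need follow from the diagram. We therefore assume each guard in
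turn, reduce the cut under that assumption, and discharge the assumptions by
Lemma~\ref{lem:cases}. The other cases are standard.

\begin{theorem}[Cut-Elimination]\label{thm:cut}
If $\eta\vdash\G\{\phi\}_w$ and $\eta\vdash\G\{\neg\phi\}_w$, then $\eta\vdash\G$. In
particular, cut is admissible in $\NS(T)$.
\end{theorem}

\begin{proof}
We argue for all $\eta$, $\G$, and $w$ at once, by a main induction on the rank of
$\phi$ and a side induction on the sum of the heights of the two proofs. We may assume
that neither $\phi$ nor $\neg\phi$ is in the component $w$ of $\G$, since otherwise one
of the given proofs already proves $\G$.

Each premise of the last inference of the first proof has the form $\K\{\phi\}_w$,
where $\K$ is $\G$ together with the material that the inference adds in that premise.
Weakening the second proof gives $\eta\vdash\K\{\neg\phi\}_w$ with no increase in
height, so the side induction hypothesis gives $\eta\vdash\K$. The same argument
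applies to the second proof. We call these sequents $\K$ the \emph{reduced premises};
all of them are provable under $\eta$.

Suppose that one of the two last inferences remains correct for the conclusion $\G$,
with the same principal items or moves. Then its premises are reduced premises, and we
are done. So assume that neither does. Note that only inequalities contribute formulae
to a diagram, and that only diamonds and formulae $\neg P(\vec t)$ are required by
moves. Up to exchanging $\phi$ and $\neg\phi$, there are four cases.

\emph{(1) $\phi$ is a positive literal.} The only inference that can depend on $\phi$
is $\ax$. But then $\neg\phi$ is in the component $w$ of $\G$, which we have excluded.

\emph{(2) $\phi$ is $\psi\vee\chi$.} The last inferences are $\vee$ and $\wedge$ with
the cut formulae principal. The reduced premises are $\G\{\psi,\chi\}_w$,
$\G\{\neg\psi\}_w$, and $\G\{\neg\chi\}_w$. Weaken the second by $\chi$, and apply the
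main induction hypothesis first to $\psi$ and then to $\chi$.

\emph{(3) $\phi$ is $\forall x\psi$.} The last inferences are $\forall$ and $\exists$
with the cut formulae principal. The reduced premises are $\G\{y,\psi(y/x)\}_w$ and
$\G\{\neg\psi(t/x)\}_w$, where $t$ is in the signature of $w$ in $\G$, and $y$ is not
free in $\G$, $\phi$, or $\eta$. Lemma~\ref{lem:hom}, applied to the map $y\mapsto t$,
gives $\eta\vdash\G\{\psi(t/x)\}_w$. Apply the main induction hypothesis to
$\psi(t/x)$.

\emph{(4) $\phi$ is $\Box\psi$.} The first proof ends in $\Box$ with $\phi$ principal,
so $\eta\vdash\G\{[\psi]\}_w$. The name $z$ of the new child does not occur in $\G$ or
$\eta$. The second proof ends in $\br$, say with moves $m_1,\ldots,m_n$. Since
$\Diamond\neg\psi$ does not contribute to the diagram,
\[
\delta(\G),\eta\models_T\gamma(m_1)\vee\cdots\vee\gamma(m_n).
\]
Let $\eta_i:=\eta\wedge\gamma(m_i)$. By Lemma~\ref{lem:cases}, it suffices to show that
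$\eta_i\vdash\G$ for each $i$.

Suppose that $m_i$ is available in $\G$. Its reduced premise is $\G+m_i$, so
$\eta_i\vdash\G+m_i$ by weakening. The fresh symbols of this premise occur neither in
$\eta$ nor in $\gamma(m_i)$. Hence $\br$ with the single move $m_i$ is correct under
$\eta_i$, and it gives $\eta_i\vdash\G$.

Otherwise $m_i$ is a move (M1) for the cut formula $\Diamond\neg\psi$ at $w$. Its guard
is $wRu$ for some component $u$ of $\G$, and its reduced premise is $\G\{\neg\psi\}_u$.
By weakening, $\eta_i\vdash\G\{\neg\psi\}_u$. The map $z\mapsto u$ is a homomorphism
from $(\eta,\G\{[\psi]\}_w)$ to $(\eta_i,\G\{\psi\}_u)$, because it sends the edge
$wRz$ to a conjunct of $\eta_i$ and fixes $\G$ and $\eta$. Hence
$\eta_i\vdash\G\{\psi\}_u$. The main induction hypothesis, applied to $\psi$ under
$\eta_i$, gives $\eta_i\vdash\G$.
\end{proof}

\subsection{Axiomatic Systems}

Let $\Hil$ be the base system of~\cite{LyoOrl26}, which is taken from
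Corsi~\cite{Cor02}. It has the propositional tautologies, the axiom K, modus ponens,
necessitation, universal generalization (UG), and the axioms
\[
\begin{array}{ll@{\quad}ll}
\mathrm{UI}^\circ&\forall y(\forall x\phi\imp\phi(y/x))&
\mathrm{REF}&t=t\\
\mathrm{DIST}&\forall x(\phi\imp\psi)\imp(\forall x\phi\imp\forall x\psi)&
\mathrm{REPL}&t=s\wedge\phi(t/x)\imp\phi(s/x)\\
\mathrm{VAQ}&\phi\imp\forall x\phi\quad(x\text{ not free in }\phi)&
\mathrm{ND}&t\neq s\imp\Box(t\neq s)\\
\mathrm{COMM}&\forall x\forall y\phi\imp\forall y\forall x\phi .
\end{array}
\]
It also has the Extended Barcan Rule (EBR): for $n\geq0$ and $x$ not free in
$\phi_0,\ldots,\phi_n$,
\[
\frac{\phi_0\imp\Box(\phi_1\imp\cdots\Box(\phi_n\imp\Box\psi)\cdots)}
{\phi_0\imp\Box(\phi_1\imp\cdots\Box(\phi_n\imp\Box\forall x\psi)\cdots)}\,.
\]
The \emph{domain axioms} associated with the four domain conditions are
\[
\begin{array}{ll@{\qquad}ll}
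\mathbf{ID}&\Box\forall x\phi\imp\forall x\Box\phi&
\mathbf{CD}&\forall x\phi\imp\phi(t/x)\\
\mathbf{DD}&\forall x\Box\phi\imp\Box\forall x\phi&
\mathbf{NE}&\forall x\phi\imp\exists x\phi .
\end{array}
\]
Let $T_0$ be a set of conditions that do not mention objects, and let
$T_1\subseteq\{\mathbf{ID},\mathbf{DD},\mathbf{CD},\mathbf{NE}\}$. We write
$\Lambda(T_0)$ for the propositional modal logic of the frames $\langle\W,\R\rangle$
that satisfy $T_0$. The system $\Hil(T_0,T_1)$ extends $\Hil$ with all substitution
instances of $\Lambda(T_0)$ and with the domain axioms for $T_1$.

\begin{theorem}[Axiomatization]\label{thm:hilbert}
If $T_0$ is a tree theory that does not mention objects, then the theorems of
$\Hil(T_0,T_1)$ are exactly the $(T_0\cup T_1)$-valid formulae.
\end{theorem}

The proof translates nested proofs by means of $\fm$, as proposed
in~\cite[\S5]{LyoOrl26}, and is given in Appendix~\ref{app}. The theorem has
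model-theoretic predecessors. For constant domains and universal frame classes,
completeness results of this type are due to Tanaka and Ono~\cite{TanOno01}; see
also~\cite{Tan99}. The use of rules like EBR for varying domains goes back to
Thomason~\cite{Tho70}, and Garson~\cite{Gar84} discusses how far that method extends.
Several individual systems are treated in~\cite{Cor02,LyoOrl23}.

\begin{corollary}
Each logic of~\cite{LyoOrl26} is axiomatized by $\Hil$ together with the domain axioms
for its domain conditions, the axiom $\Diamond^k\phi\imp\Box^n\Diamond\phi$ for each of
its conditions $\mathbf{G}(n,k)$, and the axiom $\Box\phi\imp\Diamond\phi$ if seriality
is imposed.
\end{corollary}

\begin{proof}
By the Lemmon--Scott theorem~\cite{LemSco77}, any set of these path and seriality
axioms axiomatizes, over $\mathsf K$, the propositional logic of the frames that satisfy
the corresponding conditions. Now apply Theorem~\ref{thm:hilbert}.
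\end{proof}

We close by showing that the tree shape of patterns matters. Without equality, it is
known that the Barcan extension of a complete propositional logic with an elementary
frame class can be incomplete~\cite{Cre95}. In our setting, a single loop in a pattern
is enough. The condition we use was studied propositionally by Hughes~\cite{Hug90}.

\begin{proposition}\label{prop:limit}
Let $C$ be $\forall w\exists z(wRz\wedge zRz)$. The formula
$\Diamond\forall x(\Box P(x)\imp P(x))$ is true in all models that satisfy $C$, but it
is not a theorem of $\Hil(\{C\},\{\mathbf{CD}\})$. Nor is it provable in any extension
of $\NS(\{\mathbf{CD}\})$ by inferences from $\G_1,\ldots,\G_n$ to $\G$ for which
$\bigwedge_i\fm(\G_i)\imp\fm(\G)$ is a substitution instance of $\Lambda(\{C\})$.
\end{proposition}

\begin{proof}
The formula $\forall x(\Box P(x)\imp P(x))$ holds at every reflexive world, which gives
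the first claim. Consider the frame with $\W=\U=\D_w=\mathbb N$ in which $w\R u$ iff
$w\neq u$. It validates $\Lambda(\{C\})$. Indeed, given a valuation of finitely many
propositional variables, choose an infinite set $Y$ of worlds that agree on them, and
add a loop at each world of $Y$. The new frame satisfies $C$, and the union of the
identity with $Y\times Y$ is a bisimulation between the old and the new model. Hence all
the systems in the statement are sound for our frame. Now let
$\I_w(P):=\mathbb N\setminus\{w\}$. At each world $w$, the object $w$ satisfies
$\Box P(x)\wedge\neg P(x)$. So the formula fails at every world.
\end{proof}

\section{Conclusion}\label{sec:conc}

Nested sequents with signatures suffice for the QML of every universal class of frames,
and more generally of every tree theory. Edges outside the tree never have to be stored.
Semantically, this is because a frame can be chosen after proof search has finished.
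Syntactically, it is because proofs under different hypotheses can be merged. The same
systems provide axiomatizations and cover non-constant outer domains.

Several questions remain. First, the rule $\br$ has no bound on its number of premises,
and it would be useful to know for which finite theories a bound can be imposed. Second,
Lemma~\ref{lem:merge} controls the height of a proof but may greatly increase its size.
We do not know whether $\NS(T)$ polynomially simulates the corresponding labeled
calculus. Third, one may ask for which theories EBR can be replaced by axioms. Finally,
by Proposition~\ref{prop:limit}, a nested treatment of all geometric conditions would
need frame rules that are not instances of propositional principles.

\appendix

\section{Proofs for Section~\ref{sec:prop}}\label{app}

Fix $T_0$ and $T_1$ as in Theorem~\ref{thm:hilbert}, and let $T:=T_0\cup T_1$. In this
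appendix, `derivable' means derivable in $\Hil(T_0,T_1)$.

\begin{lemma}\label{lem:facts}
The following formulae are derivable:
\begin{itemize}
\item[(a)] $\E t\wedge\psi(t/x)\imp\exists x\psi$;
\item[(b)] $\forall y\,\E y$;
\item[(c)] $t=s\imp\Box(t=s)$;
\item[(d)] $\E t\imp\Box\E t$ if $\mathbf{ID}\in T_1$; \
$\neg\E t\imp\Box\neg\E t$ if $\mathbf{DD}\in T_1$; \ $\E t$ if $\mathbf{CD}\in T_1$;
\item[(e)] $\exists x\,\E x$ if $\mathbf{NE}\in T_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\chi:=\forall x\neg\psi\wedge\psi(t/x)$, and let $y$ be new. From the instance
$y=t\wedge\neg\psi(y/x)\imp\neg\psi(t/x)$ of REPL we obtain
\[
(\forall x\neg\psi\imp\neg\psi(y/x))\imp(\chi\imp y\neq t).
\]
UG, DIST, and $\mathrm{UI}^\circ$ give $\forall y(\chi\imp y\neq t)$. DIST and VAQ then
give $\chi\imp\neg\E t$, which is propositionally equivalent to (a).

(b) The formula $\forall y(\forall x(x\neq y)\imp y\neq y)$ is an instance of
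$\mathrm{UI}^\circ$. Use REF, UG, and DIST.

(c) REPL gives $t=s\wedge\Box(t=t)\imp\Box(t=s)$. Use REF and necessitation.

(d) For $\mathbf{ID}$, part (b), necessitation, and the domain axiom give
$\forall x\Box\E x$. Apply (a) with $\psi:=\neg\Box\E x$. For $\mathbf{DD}$, note that
$\neg\E t$ is $\forall x(x\neq t)$. It implies $\forall x\Box(x\neq t)$ by ND, UG, and
DIST, and hence $\Box\neg\E t$ by the domain axiom. For $\mathbf{CD}$, use REF and the
instance $\forall x(x\neq t)\imp t\neq t$ of the domain axiom.

(e) This follows from (b) and the domain axiom.
\end{proof}

Regard the formulae $P(\vec t)$, $t=s$, and $\exists x\psi$ as propositional variables,
and regard $\neg P(\vec t)$, $t\neq s$, and $\forall x\neg\psi$ as their negations. Every
formula then becomes a propositional modal formula. A \emph{pseudo-model} is a
propositional Kripke model for these variables whose frame satisfies $T_0$. A formula
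that is true in all pseudo-models is a substitution instance of $\Lambda(T_0)$, and so it
is derivable.

A map $\iota$ from the components of $\G$ to the worlds of a pseudo-model \emph{refutes}
$\G$ if it preserves edges, makes $\E t$ true at $\iota(w)$ for each $t$ in the signature
of $w$, and makes each formula in $w$ false at $\iota(w)$. As before, $\fm(\G)$ fails at a
world iff some refuting map sends the root to that world.

\begin{lemma}\label{lem:transfer}
Let $\G_1,\ldots,\G_n$ extend $\G$, and let $\Theta$ be a finite set of derivable
formulae. Suppose that whenever $\iota$ refutes $\G$ in a pseudo-model and $\Theta$ holds
throughout the image of $\iota$, some extension of $\iota$ refutes some $\G_i$. Then
$\bigwedge_i\fm(\G_i)\imp\fm(\G)$ is derivable.
\end{lemma}

\begin{proof}
Let $d$ be the depth of $\G$. By assumption, the formula
\[
\textstyle\bigwedge_{j=0}^d\Box^j\bigwedge\Theta\;\imp\;
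\bigl(\bigwedge_i\fm(\G_i)\imp\fm(\G)\bigr)
\]
is true in all pseudo-models, and so it is derivable. Its antecedent is derivable by
necessitation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Soundness is routine. For EBR, a path and an object that falsify the conclusion also
falsify the premise once $x$ is assigned that object.

For completeness, by Theorem~\ref{thm:complete} it suffices to show that $\fm(\G)$ is
derivable whenever $\G$ is provable in $\NS(T)$. We argue by induction on the proof and
distinguish cases by the last rule.

\emph{The rules $\ax$, $\vee$, $\wedge$, $\Box$, and $\exists$.} Apply
Lemma~\ref{lem:transfer}. For $\exists$, let $\Theta$ consist of the relevant instance of
Lemma~\ref{lem:facts}(a). For the other rules, let $\Theta$ be empty.

\emph{The rule $\forall$.} Let $w_0,\ldots,w_k=w$ be the path from the root to $w$. Let
$\chi_j$ be the negation of the disjunction that $\fm(\G)$ forms at $w_j$, omitting the
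disjunct for the child $w_{j+1}$ if $j<k$. Put
\[
F(\theta):=\chi_0\imp\Box(\chi_1\imp\cdots\Box(\chi_k\imp\theta)\cdots),
\]
which is $\chi_0\imp\theta$ if $k=0$. For every $\theta$, the formulae $F(\theta)$ and
$\fm(\G\{\theta\}_w)$ are equivalent in $\mathsf K$. By the induction hypothesis,
$F(\E y\imp\psi(y/x))$ is derivable, where $\forall x\psi$ is the principal formula and
$y$ is fresh. By UG if $k=0$, and by EBR otherwise, we may prefix $\forall y$ to the
subformula $\chi_k\imp(\E y\imp\psi(y/x))$. By DIST, VAQ, and Lemma~\ref{lem:facts}(b),
the resulting subformula implies $\chi_k\imp\forall x\psi$. Hence $F(\forall x\psi)$ is
derivable. It is equivalent to $\fm(\G)$, since $\forall x\psi$ is in $w$.

\emph{The rule $\br$, with a move for the pattern of $\mathbf{NE}$.} In this case
$\mathbf{NE}\in T_1$, and one premise is $\G\{y\}_w$ with $y$ fresh. Its interpretation is
equivalent to $F(\E y\imp\neg\E y)$. The preceding argument gives $F(\forall x\neg\E x)$.
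By Lemma~\ref{lem:facts}(e) we obtain $F(\bot)$, which is equivalent to $\fm(\G)$.

\emph{The rule $\br$, with no such move.} Let $S$ be a finite non-empty set of terms that
contains those of $\G$ and of the moves. Let $\Theta$ consist of the following formulae,
for all terms in $S$: REF, ND, the formulae in Lemma~\ref{lem:facts}(c) and (d), and the
instances of REPL for equations, for $\E$, and for the atomic formulae involved in the
moves (M3) of the inference.

Suppose that $\iota$ refutes $\G$ in a pseudo-model and that $\Theta$ holds throughout its
image. By ND and Lemma~\ref{lem:facts}(c), applied along the edges of the tree, each
equation between terms of $S$ has the same truth value at all worlds $\iota(w)$. Define a
valuation of the atoms over $S$ and the names of $\G$ as follows. The atom $t\approx s$
receives the common truth value of $t=s$. The atom $D(w,t)$ is true iff $\E t$ holds at
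$\iota(w)$. Atoms for the pattern of $\mathbf{NE}$ are true. The remaining atoms of
$\Inst(T)$ concern only worlds, and they are evaluated under $\iota$ in the frame of the
pseudo-model, with the auxiliary predicates interpreted so that $T_0$ holds.

This valuation satisfies $\delta(\G)$, the instances of $T_0$, and the equality clauses for
worlds. By the choice of $\Theta$, it also satisfies the instances of $T_1$ and the equality
clauses for objects. By Lemma~\ref{lem:ent}(2) and the side condition, some guard
$\gamma(m_i)$ is true. If $m_i$ is of kind (M1)--(M5), then $\iota$ refutes $\G+m_i$, where
REPL is used for (M3). If $m_i$ is of kind (M6), then its pattern occurs in $T_0$ and adds
only empty components, and we extend $\iota$ by the witnessing worlds. So
Lemma~\ref{lem:transfer} applies, and $\fm(\G)$ is derivable by the induction hypothesis.
\end{proof}

\end{document}
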